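\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\PN}{\textsc{pebbling-number}}
\newcommand{\RPN}{\textsc{r-pebbling-number}}
\newcommand{\ptc}{\Pi_2^{\mathrm{P}}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{The Complexity of Graph Pebbling in Bounded Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pebbling move pays two pebbles at a vertex to add one pebble at a neighbor. The pebbling number $\pi(G)$ is the least $k$ such that every distribution of $k$ pebbles can deliver a pebble to every vertex of $G$. Milans and Clark proved that deciding whether $\pi(G)\leq k$ is $\ptc$-complete, using graphs of logarithmic diameter. In diameter two the problem is known to be in P.

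We determine the complexity for every other bound on the diameter. The problem is $\ptc$-complete in diameter four and coNP-complete in diameter three. Thus four is the least diameter at which it is $\ptc$-complete, unless the polynomial hierarchy collapses. The coNP-hardness holds for chordal graphs, which refutes a conjecture of Alc\'on, Gutierrez, and Hurlbert unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected simple graph. A \emph{distribution} $p$ gives each vertex $v$ a nonnegative number $p(v)$ of pebbles, and its \emph{size} $|p|$ is their total. A \emph{pebbling move} $uv$ takes two pebbles off $u$ and adds one to its neighbor $v$. A vertex $r$ is \emph{reachable} if some sequence of moves leaves a pebble on it. The least $k$ such that $r$ is reachable under all distributions of size $k$ is $\pi(G,r)$, and the \emph{pebbling number} is $\pi(G)=\max_r\pi(G,r)$. The subject began with a paper of Chung \cite{C}.

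\begin{description}
\item[Notational~Conventions] We write $n$ for $|V(G)|$, $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N[v]$ for the closed neighborhood of $v$. Outdegree and indegree are $d^+$ and $d^-$, and $x^+=\max\{x,0\}$. A vertex is \emph{empty} if it has no pebbles and \emph{big} if it has at least two. The \emph{excess} of a vertex set $S$ is $\ex(S)=\sum_{v\in S}(p(v)-1)$. A \emph{region} is a component of the subgraph induced by the nonempty vertices. To \emph{walk} a pebble is to make successive moves along a path that starts at a big vertex and has no empty internal vertex.
\end{description}

The problems of deciding whether $\pi(G)\leq k$ and whether $\pi(G,r)\leq k$ are called \PN\ and \RPN. The main theorem of Milans and Clark \cite{MC} is that both are $\ptc$-complete, and their graphs have diameter $O(\log n)$. Watson \cite{W} independently proved that \RPN\ is coNP-hard.

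Much more is known when the diameter is small. In diameter two, $\pi(G)\in\{n,n+1\}$ \cite{PSV}, and the value can be found in polynomial time \cite{BC,HHH}. Even there, deciding reachability under a given distribution is NP-complete \cite{CLST}. In diameters three and four, $\pi(G)\leq 3n/2+O(1)$ \cite{B,PSY}. Alc\'on, Gutierrez, and Hurlbert \cite{AGH1} gave a polynomial algorithm for split graphs, which are chordal and have diameter at most three. They conjectured that there is one for chordal graphs of any bounded diameter (see also \cite{AGH2}). We know of no published hardness result for the pebbling number under a constant bound on the diameter.

In Section 3, we prove that \PN\ and \RPN\ are $\ptc$-complete for graphs of diameter at most four. In Sections 4--6, we prove that both are coNP-complete for graphs of diameter at most three, and that they remain so for chordal graphs. This completes the classification shown in Figure \ref{fig:summary}. The hardest step is membership in coNP. A distribution that fails to reach $r$ is not by itself a certificate, since verifying the failure is coNP-hard. We show that the failure can be verified in polynomial time for a \emph{largest} such distribution.

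\begin{figure}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Bound on the diameter & Complexity of \PN & Reference\\
\hline\hline
$d\leq2$ & in P & \cite{BC,HHH}\\
\hline
$d=3$ & coNP-complete, even for chordal graphs & Theorem \ref{thm:three}\\
\hline
$d\geq4$ & $\ptc$-complete & Theorem \ref{thm:four}\\
\hline
\end{tabular}
\end{center}
\caption{The pebbling number problem in graphs of diameter at most $d$}\label{fig:summary}
\end{figure}

\begin{description}
\item[Overview] Section 2 collects facts about minimum solutions. Sections 3 and 4 contain the two reductions and are independent of each other. Section 5 gives an algorithm for a disjoint paths problem with forbidden pairs. Section 6 describes the largest failing distributions in diameter three and applies that algorithm to them. Section 7 concludes.
\end{description}

A small example explains why the complexity changes where it does. Put three pebbles on a vertex of degree two, and leave its neighbors $x$ and $y$ empty. These three vertices have excess zero, so they cost nothing compared with one pebble per vertex. A pebble walking through the graph can now pass $x$ or $y$, but not both. Finding a path that avoids such \emph{forbidden pairs} is NP-hard \cite{GMO}, and in diameter four we can arrange the pairs as we like. In diameter three, any two of the pairs must be joined by an edge. We will see that this condition makes the path problem polynomial.

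\section{Minimum Solutions}

We use the signatures of Milans and Clark \cite{MC}, who built on Moews \cite{M}. It is convenient to allow any integer \emph{weights} $p(v)$. Let $D$ be a directed multigraph on $V(G)$ whose edges join adjacent vertices. The \emph{balance} of $v$ is $p(v)+d^-(v)-2d^+(v)$, and $D$ is \emph{balanced} if every balance is nonnegative. A \emph{solution} is a balanced digraph in which the target $r$ has positive balance. The moves of any valid sequence form a balanced digraph, called its \emph{signature}.

\begin{thm}[\cite{M,MC}]\label{thm:order}
If $p$ is a distribution and $D$ is acyclic and balanced, then the edges of $D$ can be ordered into a valid sequence of moves. The number of pebbles left on each vertex is its balance.
\end{thm}

Deleting a directed cycle lowers no balance. Hence $r$ is reachable if and only if there is a solution. A \emph{minimum} solution is one with fewest edges. It is acyclic, and each of its edges lies on a directed path to $r$, since otherwise we could delete an edge into another sink. In particular, $d^+(r)=0$. The next fact is immediate from the definitions.

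\begin{prop}[Path Removal]\label{pro:path}
Let $D$ be acyclic and balanced under a distribution, and let $d^+(v)>0$. Deleting a maximal directed path that starts at $v$ leaves a balanced digraph. The balance of $v$ rises by two, the balance of the last vertex falls by one, and no other balance falls.
\end{prop}

Let $\delta(S)$ be the number of edges entering $S$ minus the number leaving it. This function is additive, and $\delta(V(G))=0$. In a balanced digraph,
\begin{equation}\label{eq:delta}
\delta(v)\geq\max\{d^+(v)-p(v),\,-d^+(v)\}.
\end{equation}
A \emph{switch} is a connected set $R$ in which one vertex has weight three and the others have weight one, such that $N(R)$ consists of two vertices $x,y$ of weight zero. We call $\{x,y\}$ its \emph{pair} and $d^+(x)+d^+(y)$ its \emph{load}.

\begin{prop}\label{pro:count}
The following hold in a balanced digraph.
\begin{enumerate}
\item If $p(v)\in\{0,1\}$, then $\delta(v)\geq(d^+(v)-p(v))^+$.
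\item If one vertex of $R$ has weight three and the others have weight one, then $\delta(R)\geq-1$.
\item If $R$ is a switch with load $\lambda$, then $\delta(R\cup N(R))\geq(\lambda-1)^+$.
\end{enumerate}
\end{prop}
\begin{proof}
The first two claims follow from \eqref{eq:delta}, and together they give $\delta(R\cup N(R))\geq\lambda-1$. If $\lambda=0$, then no edge leaves $R\cup N(R)$.
\end{proof}

In diameter at most three, eight pebbles on any vertex reach $r$ in at most seven moves. This restricts minimum solutions.

\begin{lem}\label{lem:minimum}
Let $D$ be a minimum solution in a graph of diameter at most three. Every vertex has outdegree at most $7$ and indegree at most $14$, and the vertices of positive outdegree contain no clique of size $31$.
\end{lem}
\begin{proof}
Suppose $d^+(v)\geq8$. Keep only the edges on directed paths ending at $v$. This removes at least eight edges and leaves at least sixteen pebbles on $v$. Seven more moves give a smaller solution, a contradiction. A vertex of indegree above $14$ would therefore have a superfluous incoming edge.

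Suppose there is a clique of size $31$. No directed path of length at least two joins two of its vertices, since one edge could replace it. So reachability in $D$ has no chain of size three in the clique, and it has an antichain of size $16$. Keep only the edges on directed paths ending at one of eight chosen vertices of the antichain. This removes at least $16$ edges and leaves two pebbles on each chosen vertex. Eight moves to a ninth vertex of the clique and seven further moves give a smaller solution.
\end{proof}

\section{Complexity in Diameter Four}

A CNF formula $\phi$ with universal and existential variables is \emph{valid} if every setting of the universal variables extends to a satisfying assignment. Deciding validity is $\ptc$-complete \cite{S}. We may assume that each literal of a universal variable occurs exactly once, and that every other literal occurs once or twice. To arrange this, replace the occurrences of each variable $v$ by new existential variables $v_1,\ldots,v_j$, and add the implications $v\Rightarrow v_1\Rightarrow\cdots\Rightarrow v_j\Rightarrow v$.

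\subsection{The Construction}

We start with a graph $F$ of the kind used for forbidden pairs in \cite{GMO}. It has \emph{connectors} $c_0,\ldots,c_L$. Consecutive connectors $c_{i-1},c_i$ are joined by a \emph{layer} of internally disjoint paths called \emph{routes}. The layers are as follows.
\begin{enumerate}
\item Each variable has a layer with one route for each of its two literals $\ell$. The route of $\ell$ has one internal vertex for each occurrence of $\overline{\ell}$. If the variable is universal, the route has one more internal vertex $y_\ell$, placed next to $c_{i-1}$.
\item Each clause has a layer with one route for each occurrence of a literal in it. Each such route has one internal vertex.
\item The last layer is the single edge $c_{L-1}c_L$.
\end{enumerate}
We complete $F$ with leaves $s_1,s_2$ at $c_0$ and leaves $t_1,t_2$ at $c_L$. Every vertex of $F$ other than a connector is adjacent to a connector.

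Certain pairs of vertices are called \emph{conflicts}. The two vertices representing the same occurrence form an \emph{occurrence conflict}. In the layer of a universal variable, $\{c_{i-1},y_\ell\}$ is a conflict for each of the two literals $\ell$. Finally, $\{s_1,s_2\}$ and $\{t_1,t_2\}$ are conflicts. Every conflict has a member that is not a connector.

Obtain $G$ from $F$ by adding a vertex $h$ adjacent to all of $F$ and, for each conflict $e$, a vertex $b_e$ adjacent to the two members of $e$. Every vertex is within distance two of $h$, so $G$ has diameter at most four. Let $b_s=b_{\{s_1,s_2\}}$ and $b_t=b_{\{t_1,t_2\}}$.

\subsection{The Cells}

The edges incident with the vertices $b_e$ divide $V(G)-h$ into paths with one, three, or five vertices. We call these \emph{cells}. Given a distribution, let $\tau(Q)$ be the largest number of pebbles that moves from a cell $Q$ into $Q\cup\{h\}$ can deliver to $h$. By Proposition \ref{pro:path}, removing one or two pebbles from a single vertex lowers $\tau(Q)$ by at most one.

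\begin{lem}[Cell Lemma]\label{lem:cell}
Every cell satisfies $\ex(Q)\leq4\tau(Q)$. If equality holds, then either every vertex of $Q$ has one pebble, or some $b_e\in Q$ has $4\tau(Q)+3$ pebbles, the members of $e$ are empty, and the other vertices of $Q$ have one pebble.
\end{lem}
\begin{proof}
Write $\tau=\tau(Q)$. If a vertex of $Q\cap V(F)$ is big, removing two of its pebbles lowers the excess by two and $\tau$ by at least one. The inequality is then strict by induction. So assume that the set $B$ of big vertices in $Q$ is disjoint from $F$. The case $B=\emptyset$ is clear.

Otherwise the vertices of $B$ have a common neighbor $w$, and $|N(B)|=|B|+1$. They can make $M=\sum_{b\in B}\lfloor p(b)/2\rfloor$ moves. If $z$ vertices of $Q$ are empty, then $\ex(Q)\leq2M-z$.

Suppose all of $N(B)$ is empty. Sending every move to $w$ shows that $M\leq2\tau+1$. Hence $\ex(Q)\leq4\tau+2-|N(B)|\leq4\tau$, and equality forces the stated form.

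Suppose some vertex of $N(B)$ has a pebble. Sending one move there and the rest to $w$ shows that $M\leq2\tau$, so $\ex(Q)\leq4\tau$. Equality would require $M=2\tau\geq2$ and $z=0$. But then sending two moves to distinct vertices of $N(B)$ and the rest to $w$ delivers $\tau+1$ pebbles to $h$.
\end{proof}

\subsection{\PN\ is $\ptc$-complete}

\begin{lem}\label{lem:valid}
If $\phi$ is valid, then $\pi(G)\leq n+8$.
\end{lem}
\begin{proof}
Suppose that $p$ has excess $8$ and does not reach $r$. We can gather $T=p(h)+\sum_Q\tau(Q)$ pebbles on $h$. The cell lemma gives $8\leq4T-1$, so $T\geq3$. Since $r$ is not reachable, $T=3$ and $r=b_e$ for some conflict $e$.

No member $x$ of $e$ has a pebble or is adjacent to a big vertex $b_f$. Otherwise we could reserve a pebble for $x$, still gather two on $h$, and move from $h$ to $x$ to $r$. So the cell $Q_0$ of $r$ has three empty vertices and no big vertex outside $F$. It follows that $\ex(Q_0)\leq2\tau(Q_0)-3$, and
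\[
8\leq p(h)-1+4\sum_Q\tau(Q)-2\tau(Q_0)-3=8-3p(h)-2\tau(Q_0).
\]
Therefore $p(h)=\tau(Q_0)=0$, any other vertices of $Q_0$ have one pebble each, and all other cells attain equality in the cell lemma.

Let $\mathcal M$ be the set of conflicts $f$ with $b_f$ big. These conflicts are disjoint. Every vertex of $F$ outside them and outside $e$ has one pebble. The vertices $b_f$ with $f\in\mathcal M$ hold three pebbles each, plus three spare groups of four pebbles in total.

Set the universal variables so that $\ell$ is false whenever the conflict containing $y_\ell$ is in $\mathcal M$. Extend this setting to a satisfying assignment. Let $P$ be a $c_0c_L$-path that takes the route of the true literal in each variable layer and the route of a true occurrence in each clause layer. It contains at most one member of each $f\in\mathcal M$. Move a pebble from $b_f$ to that member. Now every vertex of $P$ outside $e$ has a pebble.

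Use one spare group to add a pebble to a connector. The path $P$ contains all connectors, and one of them is adjacent to a member of $e$. So we can walk the added pebble along $P$, and possibly one step off it, until it lands on a member $x$ of $e$. The other two spare groups put two pebbles on $h$, and hence a second pebble on $x$. Thus $r$ is reachable, a contradiction.
\end{proof}

\begin{lem}\label{lem:invalid}
If $\phi$ is not valid, then $\pi(G,b_t)>n+8$.
\end{lem}
\begin{proof}
Fix a setting of the universal variables with no satisfying extension. Let $\mathcal M$ consist of the occurrence conflicts and the conflicts containing $y_\ell$ with $\ell$ false. For each $e\in\mathcal M$, put three pebbles on $b_e$ and none on the members of $e$, so that $\{b_e\}$ is a switch. Put $15$ pebbles on $b_s$ and none on $s_1,s_2,t_1,t_2,b_t,h$. Put one pebble on each remaining vertex. The excess is $8$.

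Suppose $D$ is a minimum solution with target $b_t$. Let $S=\{b_s,s_1,s_2\}$ and $a=d^+(s_1)+d^+(s_2)$. By \eqref{eq:delta}, $\delta(b_s)\geq-7$ and $\delta(S)\geq a-7$. Also $\delta(S)\geq-a$, so $\delta(S)\geq-3$.

Call each of the following a \emph{unit}: a conflict in $\mathcal M$, a single vertex with one pebble, and $\{t_1,t_2\}$. Let $\lambda(U)$ be the total outdegree of a unit $U$. We have $\delta(\{b_t,t_1,t_2\})\geq1+\lambda(\{t_1,t_2\})\geq2$. Summing $\delta$ over all vertices and using Proposition \ref{pro:count} gives
\begin{equation}\label{eq:budget}
d^+(h)+\sum_U(\lambda(U)-1)^+\leq1.
\end{equation}
Some $t_j$ has an edge to $b_t$, and hence two incoming edges, which come from $h$ or $c_L$. If $d^+(h)=0$, then $d^+(c_L)\geq2$ and $d^-(c_L)\geq3$. By \eqref{eq:budget}, the units $\{c_{L-1}\}$ and $\{t_1,t_2\}$ cannot supply these three edges. So $d^+(h)=1$, and $\lambda(U)\leq1$ for every unit.

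No edge enters $b_e$ for $e\in\mathcal M$, since then no edge could leave $e\cup\{b_e\}$. Thus $b_e$ has outdegree at most one. Consequently every vertex of a unit with positive outdegree receives an edge from a unit, from $S$, or from $h$. Trace the two edges entering $t_j$ backwards through the units until $S$ or $h$ is met. The two resulting paths cannot both start at $h$, because $h$ and their internal vertices have outdegree one.

We obtain a path from $\{s_1,s_2\}$ to $t_j$ that contains at most one member of each conflict in $\mathcal M$. Its only possible vertices outside $F$ are of the form $b_e$ with $e=\{c_{i-1},y_\ell\}\notin\mathcal M$. We bypass each of these along the edge $c_{i-1}y_\ell$. The path now lies in $F$, so it passes every connector and takes one route in each layer. Its routes in the variable layers define an assignment. The conflicts $\{c_{i-1},y_\ell\}\in\mathcal M$ force this assignment to extend our setting, and the occurrence conflicts force it to satisfy every clause. This is a contradiction.
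\end{proof}

Both problems belong to $\ptc$ \cite{MC}, and $G$ is built in polynomial time. The two lemmas therefore give the result of this section.

\begin{thm}\label{thm:four}
\PN\ and \RPN\ are $\ptc$-complete for graphs of diameter at most four, even when the radius is two and $k=n+8$.
\end{thm}

\section{Hardness in Diameter Three}

Let $\mathcal F$ be a family of triples, and let $\nu$ be the largest number of pairwise disjoint members. Deciding whether $\nu\geq j$ is NP-complete \cite{K}.

To construct $G$, form a clique $K$ on the ground set and one extra vertex $r$. For each triple $\{k_1,k_2,k_3\}$, add a \emph{gadget}: a tree with edges $b_1y$, $b_2y$, $yz$, $zb_3$. Join each $b_i$ to $k_i$, join $y$ to $k_1,k_2$, and join $z$ to $k_1,k_2,k_3$. The clique is dominating, so the diameter is at most three. Each vertex in the order $b_1,b_2,b_3,y,z$ is simplicial once its predecessors are deleted, so $G$ is chordal.

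\begin{lem}\label{lem:packing}
We have $n+\nu\leq\pi(G,r)\leq\pi(G)\leq n+\nu+78$.
\end{lem}
\begin{proof}
Choose $\nu$ disjoint triples. For each, put three pebbles on every $b_i$ and none on $y,z,k_1,k_2,k_3$. Leave $r$ empty and put one pebble everywhere else. The size is $n+\nu-1$. To see that $r$ is not reachable, it suffices to show that moves out of a chosen gadget cannot put two pebbles on any $k_i$.

Consider an acyclic signature of such moves. If $b_i$ moves to its neighbor in the gadget, it receives nothing and makes no other move. Hence $z$ can move only after receiving a pebble from $y$, and $y$ can move only once, using the moves of both $b_1$ and $b_2$. If $y$ does not move, then $k_i$ receives at most the single move of $b_i$. If $y$ moves and $z$ does not, then $k_1,k_2$ can receive only the move of $y$, and $k_3$ only that of $b_3$. If both move, then the single move of $z$ is the only one that can enter $K$. This proves the lower bound.

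For the upper bound, suppose that $p$ fails to reach some vertex. Every vertex has at most seven pebbles. If two pebbles can be put on a vertex of $K$, then this can be done using only the pebbles on one vertex of $K$ and two gadgets. Remove these pebbles, at most $77$ in all. Now no vertex of $K$ can receive two pebbles, since two independent ways of doing so would reach every vertex of $G$. In particular, no vertex can receive four.

For a gadget $A$, let $K_A$ be the set of vertices of $K$ reached by the pebbles on $A$. These sets are disjoint and their vertices are empty. Suppose $A$ has $t$ big vertices, $t_3$ vertices with three pebbles, and $e$ empty vertices. Distinct big vertices have no common neighbor in $K$, so $t\leq|K_A|\leq3$ and
\[
\ex(A\cup K_A)=t+t_3-e-|K_A|\leq t_3-e.
\]
No region of $A$ contains two vertices with three pebbles, and no empty vertex is adjacent to three regions containing such vertices. Either situation would give four pebbles on a vertex. Hence $e\geq t_3-1$, and the excess is at most one.

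If the excess is one and $|K_A|\leq2$, then $(t_3,e)$ is $(1,0)$ or $(2,1)$. In both cases $z$ can receive two pebbles, which forces $|K_A|=3$. So at most $\nu$ gadgets have excess one. The remaining vertices of $K$ have at most one pebble each, and therefore the original distribution has size at most $n+\nu+77$.
\end{proof}

\begin{thm}\label{thm:chordal}
\PN\ and \RPN\ are coNP-hard for chordal graphs of diameter at most three.
\end{thm}
\begin{proof}
Apply the construction to $79$ disjoint copies of $\mathcal F$. By Lemma \ref{lem:packing}, each of $\pi(G)$ and $\pi(G,r)$ is at most $n+79j-1$ if and only if $\nu<j$.
\end{proof}

\section{Linkages with Forbidden Pairs}

Let $A$ and $B$ be vertex sets of equal size. A \emph{linkage} from $A$ to $B$ consists of $|A|$ disjoint paths, each directed from a vertex of $A$ to a vertex of $B$. Paths with one vertex are allowed. A family of disjoint pairs of vertices is \emph{joined} if there is an edge between every two of the pairs. A linkage is \emph{legal} if it contains at most one vertex of each pair.

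The proof of the next theorem borrows two ideas. Branching on vertices adjacent to many others recalls the clique versus independent set protocol of Yannakakis \cite{Y}. Splitting a graph until no small balanced separation remains is familiar from cut algorithms \cite{KT}.

\begin{thm}[Linkage Theorem]\label{thm:linkage}
Fix $s\geq1$. Given a graph $F$, a joined family of pairs, and sets $A,B$ with $|A|=|B|\leq s$, we can decide in polynomial time whether there is a legal linkage from $A$ to $B$.
\end{thm}
\begin{proof}
Let $m$ be the number of pairs, and set
\[
\eta=\frac{1}{2000s},\qquad\varepsilon=\frac{\eta}{3000s^2},\qquad\gamma=\frac{\eta\varepsilon}{2}.
\]
If $m$ is below a suitable constant, we try all ways to delete one vertex from each pair and use network flow. So assume that $m$ is large. Each pair has a vertex with at least $(m-1)/2\geq m/3$ paired neighbors. Call one such vertex the \emph{leader} of the pair and the other vertex its \emph{follower}. Let $F_0$ be $F$ with the leaders deleted. The algorithm has three steps.

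\emph{Step 1.} Test by enumeration and network flow whether some legal linkage has at most $18s$ leaders. If so, accept.

\emph{Step 2.} Start with $S=\emptyset$ and a single \emph{part} $V(F_0)$. Suppose that deleting at most $25s$ vertices from a part divides the rest of it into two sets, with no edges between them and with at least $\varepsilon m$ followers each. Move the deleted vertices to $S$, make the two sets parts, and repeat. This takes polynomial time. At the end there are at most $1/\varepsilon$ parts, and $|S|\leq25s/\varepsilon$.

\emph{Step 3.} Let $Q$ be a part and let $I,J\subseteq S$. A \emph{crossing} of type $(Q,I,J)$ is a family of directed paths with nonempty disjoint interiors in $Q$, whose first vertices list $I$ and whose last vertices list $J$, each without repetition. The two ends of a path may coincide. For each type that has a crossing, use network flow to find the set $\Phi$ of followers in $Q$ that lie on every crossing of that type. If $|\Phi|\geq\gamma m$, delete the leaders paired with $\Phi$, discard those pairs, and recurse. Accept if some recursive call accepts.

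The number of types is bounded in terms of $s$, and the recursion has depth $O(\log m)$. So the algorithm is polynomial. It accepts only if a legal linkage exists. Suppose now that $L$ is a legal linkage and that Step 1 fails. It suffices to show that $L$ contains one of the sets $\Phi$ with $|\Phi|\geq\gamma m$, since $L$ then survives in that recursive call.

Call two leaders \emph{close} if they have at least $m/100$ common paired neighbors. Among any seven leaders two are close, because $7m/3-21m/100>2m$. On each path of $L$, let $v_1$ be the first leader and let $v_1'$ be the last leader close to $v_1$, possibly $v_1$ itself. Let $v_2$ be the next leader after $v_1'$, define $v_2'$ in the same way, and continue. No two of $v_1,v_2,\ldots$ are close, so each path has at most six such stages. Number the stages of all the paths together.

Call the vertices $v_i,v_i'$ \emph{kept}, and call $i$ a \emph{gap} if $v_i\neq v_i'$. There are at most $12s$ kept leaders and at most $6s$ gaps. Deleting every subpath from $v_i$ to $v_i'$, including its ends, leaves a linkage $L_0$ of at most $7s$ paths, say from $A_0$ to $B_0$. It lies in the graph $F_1$ obtained from $F_0$ by deleting the followers of the kept leaders.

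For a gap $i$, at least $m/200$ pairs contain a common neighbor of $v_i$ and $v_i'$. We can therefore choose disjoint sets $W_i$, each consisting of the followers of $\lceil\eta m\rceil$ such pairs, and using no pair with a kept leader. We claim that
\begin{equation}\label{eq:blocked}
\text{no linkage from $A_0$ to $B_0$ in $F_1$ misses a vertex of every $W_i$.}
\end{equation}
Indeed, suppose that one misses $f_i\in W_i$ for every gap $i$. Let $w_i$ be a common neighbor of $v_i$ and $v_i'$ in the pair of $f_i$. Restore the kept leaders with their edges outside the deleted subpaths, and add the paths $v_iw_iv_i'$. After discarding any cycles, we have a legal linkage from $A$ to $B$ with at most $18s$ leaders. This contradicts the failure of Step 1.

Call a gap $i$ \emph{concentrated} if some part contains at least $21s\varepsilon m$ vertices of $W_i$, and \emph{spread} otherwise. The parts containing fewer than $\gamma m$ vertices of $W_i$ account for at most $\eta m/2$ of them, and $S$ accounts for at most $\eta m/4$. So if $i$ is spread, at least $\eta/(84s\varepsilon)>32s$ parts each contain at least $\gamma m$ vertices of $W_i$. At most $26s$ parts contain a vertex of $A_0\cup B_0$ or a follower of a kept leader. Avoiding these, choose distinct parts $Q_i$ for the spread gaps, with $|W_i\cap Q_i|\geq\gamma m$.

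The linkage $L_0$ meets $Q_i$ in a crossing. The set $\Phi_i$ belonging to its type is contained in $L$. Suppose for a contradiction that every $\Phi_i$ has fewer than $\gamma m$ vertices. Then in each $Q_i$ we can substitute a crossing of the same type that misses some $f_i\in W_i$. After discarding cycles, we have a linkage from $A_0$ to $B_0$ in $F_1$ that misses all these $f_i$. Delete them from $F_1$.

We treat the concentrated gaps one at a time. For each, we delete a vertex of $W_i$ so that a linkage from $A_0$ to $B_0$ remains. Suppose this is impossible for some $i$. Then every linkage in the current graph contains $W_i$, so one path of a linkage contains at least $3\varepsilon m$ vertices of $W_i$ from a single part $Q$. Let $x$ be the median of these along the path. By Menger's theorem, $x$ lies in a separator of $A_0$ from $B_0$ with exactly one vertex on each path. This separator divides the vertices before $x$ on its path from those after $x$. Together with the at most $18s$ vertices already deleted from $F_0$, it splits $Q$ as in Step 2, which is impossible. So all gaps can be treated, contradicting \eqref{eq:blocked}.
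\end{proof}

We now translate the theorem into pebbling. Bekmetjev and Cusack \cite{BC} earlier exploited a bound on the number of big vertices in diameter two. Here we also allow any number of switches. To \emph{guess} an object of bounded size means to try all of its polynomially many values.

\begin{lem}[Switch Lemma]\label{lem:switch}
Fix $s$. Suppose we are given a graph with integer weights $q$ and a family of disjoint switches whose pairs form a joined family. Suppose that $|q(v)|\leq s$ for all $v$, and that the set $Z$ of vertices outside the switches with $q(v)\notin\{0,1\}$ has size at most $s$. We can decide in polynomial time whether there is a balanced digraph.
\end{lem}
\begin{proof}
Consider a balanced digraph with fewest edges. The vertices of $Z$ contribute at least $-s^2$ to the sum of $\delta$. By Proposition \ref{pro:count}, at most $s^2$ switches have load at least two. Guess them and remove them from the family, increasing $s$ accordingly.

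No edge enters a remaining switch $R$. Otherwise no edge leaves $R\cup N(R)$, and all edges with heads in that set could be deleted. So at most one edge leaves $R$. Conversely, $R$ can deliver a pebble to either vertex of its pair. We may therefore delete the switches, give all paired vertices weight one, and require each pair to have total outdegree at most one.

Take a balanced digraph with fewest edges for this new problem. It is acyclic, and every vertex of positive indegree has balance zero. Call $v$ \emph{special} if $v\in Z$ or $d^+(v)>q(v)$. Summing $\delta$ again gives
\[
\sum_{v\in Z}d^+(v)+\sum_{v\notin Z}(d^+(v)-q(v))^+\leq s^2.
\]
Thus the special vertices, and the edges incident with them, are bounded in number. Guess them. Every other vertex incident with an edge has weight, indegree, and outdegree equal to one, and no paired vertex is special.

The remaining edges therefore form a legal linkage in the graph induced by the nonspecial vertices of weight one. It runs from the nonspecial heads of the guessed edges to their nonspecial tails. Conversely, suppose the guessed edges balance the special vertices, their nonspecial heads are distinct, and their nonspecial tails are distinct. Then any such linkage completes them to a balanced digraph. Apply Theorem \ref{thm:linkage}.
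\end{proof}

\section{Complexity in Diameter Three}

Throughout this section, $G$ has diameter at most three, $r$ is the target, and $p$ is a distribution. All implied constants are absolute. We define a property of $p$ that can be checked in polynomial time. We then show that the largest distributions not reaching $r$ have this property, and that it makes reachability decidable in polynomial time.

\subsection{Guards and Pruning}

The arguments for diameter two give each big vertex an empty neighbor of its own; see, for example, \cite{HHH}. We use a version with exceptions.

\begin{defn}
A \emph{guard system} consists of a set of \emph{guarded} vertices $b$, each with two or three pebbles, and a \emph{guard} $g(b)$ for each. The guard is an empty neighbor of $b$, is different from $r$, and is adjacent to no other guarded vertex. Let $H$ be $G$ with the guards deleted. For $Y\subseteq V(H)$, a guard $g(b)$ is \emph{foreign} to $Y$ if $b\notin Y$.

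A \emph{pocket} is a connected set $Y\subseteq V(H)$ that is adjacent to no foreign guard and has at most two neighbors in $H$. These neighbors are its \emph{exits}. It \emph{encloses} a guarded vertex $c\in Y$ if $c$ is adjacent to no exit. In that case $N[c]\subseteq Y\cup\{g(c)\}$.
\end{defn}

Fix a set $X$ containing $r$. We \emph{prune} $(H,p)$ by deleting regions one at a time. For a set $Y$ of current vertices, $\wh Y$ denotes $Y$ together with all pieces created so far whose outlets are in $Y$, where pieces and outlets arise as follows. Suppose that $R$ is a current region such that
\begin{enumerate}
\item $R$ has exactly one big vertex $b$, which is guarded and has three pebbles,
\item $R$ has exactly one neighbor $z$ in the current graph, and $R\cup\{z\}$ misses $X$, and
\item $\wh R$ is adjacent in $G$ to no foreign guard.
\end{enumerate}
Declare $\wh R$ a \emph{piece} with \emph{top} $b$ and \emph{outlet} $z$. Delete $R$ and put one pebble on $z$. Repeat as long as possible, breaking ties by a fixed order on the vertices. Call the result $(H',p')$.

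Call a set \emph{live} if its own pebbles can put two pebbles on any prescribed vertex in it. The following facts hold by induction on the pruning steps.
\begin{itemize}
\item Any two pieces are disjoint or nested. Each piece is a live pocket that misses $X$, and its only exit is its outlet.
\item A piece, its outlet, and the guards of its vertices together have excess zero under $p$.
\item For $Y\subseteq V(H')$, the pebbles on $\wh Y$ can produce the distribution $p'$ on $Y$.
\end{itemize}
Call a region of $(H',p')$ \emph{loaded} if it has a big vertex. If $R$ is loaded, then $\wh R$ is live. In the next definition, regions and empty vertices refer to $(H',p')$.

\begin{defn}
A region $R$ is \emph{closed} if it has at most two big vertices and $\wh R$ is a pocket that has no exits and misses $X$.

For an empty vertex $z$, let $Y_z$ consist of $z$ and all regions adjacent to $z$. We call $z$ a \emph{link} if the following hold. Exactly two of these regions are loaded. Each of the two has exactly one big vertex and exactly one neighbor in $H'$ besides $z$; these neighbors, which may coincide, are the \emph{mates} of $z$. Finally, $\wh{Y_z}$ is a pocket that misses $X$ and whose exits are the mates of $z$.

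A link is \emph{inner} if its mates are links. Let $\Omega$ be the union of the closed regions and the sets $Y_z$ for inner links $z$.
\end{defn}

\begin{defn}
A distribution with a guard system is \emph{$C$-tame} if it has at most seven pebbles on each vertex and, for every $X$ with $r\in X$ and $|X|\leq91$, the graph $H'-\Omega$ has at most $C$ empty vertices and at most $C$ big vertices under $p'$.
\end{defn}

Tameness can be tested in polynomial time by pruning once for each $X$.

\subsection{Largest Distributions are Tame}

In this subsection, $p$ has maximum size among the distributions that do not reach $r$. Thus $|p|\geq n-1$, and no vertex can receive eight pebbles. In particular, any vertex is adjacent to at most seven disjoint live sets. If $p$ has no big vertex, then only $r$ is empty and $p$ is $1$-tame. So we assume that there is a big vertex.

\begin{lem}\label{lem:K}
There is a dominating set $K$ such that $\sum_{v\in K}\lfloor q(v)/2\rfloor\leq399$ for every distribution $q$ obtainable from $p$.
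\end{lem}
\begin{proof}
Suppose there are $\beta$ big vertices. Since $|p|\geq n-1$, at most $6\beta+1\leq7\beta$ vertices are empty. Each has at most seven big neighbors, so some big vertex $b$ has at most $49$ empty neighbors. Let $K$ be the set of vertices within distance two of $b$. It is dominating because the diameter is at most three.

Let $t$ be the value of the sum for $q$. We may assume that $q$ comes from an acyclic signature. By Proposition \ref{pro:path}, we can remove all moves out of $K$ without lowering the sum. Now move the pairs of pebbles at distance two from $b$ into $N(b)$. No vertex ends with more than seven pebbles, so at least $t/7$ vertices of $N[b]$ either held a pair or have just received a pebble. All but $49$ of these are now big. At most seven neighbors of $b$ can be big, so $t\leq7(49+8)$.
\end{proof}

An \emph{overflow} is a set of vertices whose pebbles can put two pebbles on a vertex of $K$. Since $K$ is dominating, it is enough that they can put four pebbles on any vertex. There are at most $399$ disjoint overflows, under $p$ or any distribution obtainable from it. So a family of overflows in which each meets $O(1)$ others has size $O(1)$.

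\begin{lem}[Crowding Lemma]\label{lem:crowd}
Let $q$ be obtainable from $p$. Disjoint connected sets of nonempty vertices, each of excess at least three under $q$, contain $O(1)$ big vertices in total.
\end{lem}
\begin{proof}
Any such set is an overflow. It contains a vertex with four pebbles, or a vertex with three and another big vertex, or three big vertices. In the second case, walk a pebble to the vertex with three. In the third, walk pebbles to the median of the three in a spanning tree.

Now take a spanning tree of one of the sets, and repeatedly delete leaves that are not big. Every branch at a vertex can walk a pebble to it, so the maximum degree is at most seven. Root the tree and repeatedly cut off a minimal rooted subtree of excess at least three. Each has excess at most $6+7\cdot2=20$. A set of excess $x\geq3$ therefore contains at least $(x-2)/20\geq x/60$ disjoint overflows, and it has at most $x$ big vertices.
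\end{proof}

\begin{lem}\label{lem:guards}
There is a guard system, with all guards in $K$, that leaves $O(1)$ big vertices unguarded. For this system, in any family of live subsets of $V(H)$ in which each meets $O(1)$ others, only $O(1)$ members are adjacent to foreign guards.
\end{lem}
\begin{proof}
A big vertex that lies in $K$ or has at least four pebbles is an overflow. Discard these $O(1)$ vertices. For each other big vertex $b$, choose a neighbor $g(b)\in K$. Each vertex is chosen at most seven times, and $r$ is never chosen. If $g(b)$ is nonempty, then $\{b,g(b)\}$ is an overflow. Discard these $O(1)$ vertices $b$ as well. If another remaining big vertex $b'$ is adjacent to $g(b)$, then $\{b,b'\}$ is an overflow. Discard the members of a maximal disjoint family of such pairs. The remaining big vertices and their chosen neighbors form the guard system.

For the second claim, suppose that live sets $Y_i$ are adjacent to guards $g(c_i)$ with $c_i\notin Y_i$. Passing to a constant fraction of them, we may assume that the $Y_i$ are disjoint. Each guard is then adjacent to at most seven of them, so we may also assume that the $c_i$ are distinct. Each $Y_i\cup\{c_i\}$ is an overflow. The digraph with an edge $ij$ whenever $c_i\in Y_j$ has outdegree at most one, so it is $3$-colorable. Hence a third of these overflows are pairwise disjoint.
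\end{proof}

\begin{lem}[Structure Lemma]\label{lem:structure}
There is an absolute constant $C$ such that $p$, with this guard system, is $C$-tame.
\end{lem}
\begin{proof}
Fix $X$ and prune. Regions, empty vertices, and their neighbors refer to $(H',p')$.

Call a loaded region $R$ \emph{ordinary} if it has excess at most two, its big vertices are guarded, it neither meets nor is adjacent to $X$, and $\wh R$ is adjacent to no foreign guard. By Lemmas \ref{lem:crowd} and \ref{lem:guards}, all but $O(1)$ big vertices of $H'$ lie in ordinary regions. Call an ordinary region \emph{heavy} if it has a vertex with three pebbles. No heavy region has exactly one neighbor, since it would have been pruned. Let $a$ heavy regions have no neighbors, let $t$ have at least two, and let $e$ be the number of empty vertices.

\emph{We first show that $e\leq t+O(1)$.} A heavy region and its guard have excess one. Any other ordinary region and its guards have excess zero. Since pieces with their outlets and guards have excess zero,
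\[
|p|-n=a+t-e+O(1).
\]
Consider the $a$ heavy regions $R$ without neighbors. For all but $399$ of them, $\wh R$ is not an overflow. Keep $p$ on these sets $\wh R$ and on their guards, leave $r$ empty, and put one pebble everywhere else. The only neighbors of $\wh R$ are its own guards, and these never receive two pebbles. So the new distribution does not reach $r$. Its excess is at least $a-400$, and the maximality of $p$ gives the claim.

\emph{Next we find the candidates for links.} Three heavy regions adjacent to one empty vertex form an overflow under $p'$: two of them supply that vertex, from which we walk a pebble to the big vertex of the third. Set aside the regions in a maximal disjoint family of such triples. Call the remaining heavy regions that have neighbors \emph{proper}. There are $t-O(1)$ of them. Each has at least two neighbors, and each empty vertex is adjacent to at most two of them.

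Since $e\leq t+O(1)$, both degree bounds hold with equality up to a total error of $O(1)$. So all but $O(1)$ empty vertices $z$ are \emph{good}, meaning that $z$ is adjacent to two proper regions $R_z,R_z'$, each with exactly two neighbors.

Call a set of good vertices \emph{spaced} if no two share a proper region. Every set of good vertices has a spaced subset of at least a third of its size. For all $z$ in a spaced set, we can simultaneously walk a pebble from $R_z$ to $z$. Afterwards each $Y_z-R_z$ is a connected set of nonempty vertices, and it contains the vertex of $R_z'$ with three pebbles. The crowding lemma now has two consequences.

First, only $O(1)$ good vertices are adjacent to a third loaded region. We no longer call these good. Second, each good vertex $z$ shares an unloaded region with only $O(1)$ others. To see this, apply the lemma to a spaced set consisting of $z$ and a constant fraction of those others. Consequently each set $\wh{Y_z}$ with $z$ good meets only $O(1)$ other such sets. Each is also live, since $R_z$ and $R_z'$ can put two pebbles on $z$.

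\emph{We show that all but $O(1)$ good vertices are links.} Only $O(1)$ of the sets $\wh{Y_z}$ meet $X$, and by Lemma \ref{lem:guards} only $O(1)$ are adjacent to foreign guards. The remaining way for $z$ to fail is that $Y_z$ has an empty neighbor $y$ adjacent to neither $R_z$ nor $R_z'$.

Suppose many good vertices fail in this way. Passing to a constant fraction, we may assume that their sets $Y_z$ are disjoint. Each $y$ then occurs at most seven times, so we may also assume that the vertices $y$ are distinct and good. Neither $R_y$ nor $R_y'$ lies in $Y_z$. Hence $\wh{Y_z}\cup\wh{R_y}\cup\wh{R_y'}$ is an overflow: the first two sets supply $y$, from which we walk a pebble to the big vertex of $R_y'$. Each of these overflows meets $O(1)$ others, so there are only $O(1)$ of them.

Thus all but $O(1)$ empty vertices are links. A vertex is a mate of at most seven links, so all but $O(1)$ empty vertices are inner links. Finally, an ordinary region outside $\Omega$ is not closed, so it is adjacent to an empty vertex that is not an inner link. There are $O(1)$ such regions, each with at most two big vertices.
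\end{proof}

\subsection{Reachability under Tame Distributions}

We now let $p$ be any distribution with a guard system. The next lemma shows how a suitable $X$ lets us ignore enclosed vertices' guards.

\begin{lem}\label{lem:protect}
Let $D$ be a minimum solution. There is a set $X$ with $r\in X$ and $|X|\leq91$ such that no edge of $D$ is incident with $g(c)$ whenever $c$ is enclosed by a pocket missing $X$.
\end{lem}
\begin{proof}
Call a pocket \emph{bad} if it encloses a vertex $c$ whose guard is incident with an edge of $D$. Such a guard has positive outdegree. Start with $X=\{r\}$. While some bad pocket misses $X$, choose an inclusion-minimal one $Y$, and add its exits and such a vertex $c$ to $X$.

Let $Y'$ be chosen later, with vertex $c'$. It is connected and contains no exit of $Y$. So it is either contained in $Y-c$ or disjoint from and nonadjacent to $Y$. Minimality excludes the first case. Hence $Y\cup\{g(c)\}$ and $Y'\cup\{g(c')\}$ are disjoint, and the only possible edge between them is $g(c)g(c')$. They contain $N[c]$ and $N[c']$, so this edge exists because the diameter is at most three. The guards of the chosen vertices thus form a clique. By Lemma \ref{lem:minimum}, there are at most $30$ rounds.
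\end{proof}

\begin{lem}\label{lem:decide}
For fixed $C$, we can decide in polynomial time whether $r$ is reachable under a given $C$-tame distribution with its guard system.
\end{lem}
\begin{proof}
For each $X$ with $r\in X$ and $|X|\leq91$, we prune and build an instance $(G^*,p^*)$. Call a piece \emph{free} if it is maximal and its outlet is outside $\Omega$. Delete from $G$ the guards of all vertices that lie in $\wh\Omega$ or in a nonmaximal piece. Then delete all pieces that are not free, and put one pebble on each of their surviving outlets. The distribution $p^*$ can be produced from $p$. So if $r$ is reachable in some $(G^*,p^*)$, it is reachable in $(G,p)$.

\emph{For some $X$, a minimum solution survives.} Every deleted guard belongs to a vertex $c$ enclosed by a pocket missing $X$. If $c$ is in a nonmaximal piece, use any larger piece containing that one. If $c\in\wh R$ with $R$ closed, use $\wh R$. If $c\in\wh{Y_z}$ for an inner link $z$ with mates $z',z''$, use $\wh{Y_z}\cup\wh{Y_{z'}}\cup\wh{Y_{z''}}$. This set has at most two exits because $z$ is a mate of both $z'$ and $z''$, and it contains the exits of $\wh{Y_z}$.

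Suppose that $D$ is a minimum solution, and take $X$ from Lemma \ref{lem:protect}. Then $D$ uses no deleted guard. Remove the pieces that are not free in their order of creation. At its turn, what remains of a piece is a set $R$ whose only neighbor is its outlet $z$. Since $D$ is acyclic and all its edges lead to $r\notin R$, no edge enters $R$. By Proposition \ref{pro:count}, at most one edge leaves $R$, and the new pebble on $z$ replaces it. So a subgraph of $D$ is a solution in $(G^*,p^*)$. By Lemma \ref{lem:minimum}, its outdegrees are at most $7$ and its indegrees are at most $14$. It remains to search for such a solution.

\emph{The free pieces become switches.} What remains of a free piece $P$ with top $b$ and outlet $z$ is a switch with pair $\{z,g(b)\}$. Let $P'$ be another free piece, with top $b'$ and outlet $z'$. The sets $P\cup\{z,g(b)\}$ and $P'\cup\{z',g(b')\}$ are disjoint and contain $N[b]$ and $N[b']$. Neither piece has a neighbor in the other set. Since $b$ and $b'$ are at distance at most three, there is an edge between the two pairs. Thus the pairs form a joined family.

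\emph{The graph $G^*$ has a simple path decomposition.} Let $X^*$ be the set of vertices of $H'-\Omega$ that are empty under $p'$. Then $|X^*|\leq C$, and $X^*$ contains every neighbor of $\Omega$ in $G^*$. The mate relation is symmetric on links and has maximum degree two. Inner links that are adjacent, or adjacent to a common region, are mates. Therefore each component of $G^*[\Omega]$ is a closed region or a union $Y_{z_1}\cup\cdots\cup Y_{z_m}$, where $z_1,\ldots,z_m$ is a path or cycle of mates.

For a closed region $R$, use the bag $X^*\cup R$. For a component of the second kind, use the bags $X^*\cup\{z_1,z_i,z_{i+1}\}$ for $i=1,\ldots,m$, where $z_{m+1}=z_1$. Each region $R$ of the component has all its neighbors in one of these bags. Next to that bag, insert a copy of it with $R$ added. List the components one after another, and end with the bag $V(G^*)-\Omega$.

We obtain bags $V_1,\ldots,V_l$ that cover all vertices and edges, in which the bags containing any vertex are consecutive. Consecutive bags share at most $C+3$ vertices. Each bag has at most $C+2$ big vertices outside the switches. The switches and their pairs lie only in $V_l$.

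\emph{We finish by dynamic programming.} A \emph{state} $\sigma_i$ assigns an integer in $[-14,14]$ to each vertex of $V_i\cap V_{i+1}$, and zero to all other vertices. Put $\sigma_0=\sigma_l=0$. Given $\sigma_{i-1}$ and $\sigma_i$, give each $v\in V_i$ the weight $\sigma_{i-1}(v)-\sigma_i(v)$. If $V_i$ is the last bag containing $v$, add $p^*(v)$ to this weight, and subtract one if $v=r$. By the switch lemma, we can test in polynomial time whether $G^*[V_i]$ has a balanced digraph under these weights. There are boundedly many states for each $i$, so we can decide whether some sequence of states passes all the tests.

If one does, the weights telescope, and the union of the digraphs is a solution. Conversely, take a solution with outdegrees at most $7$ and indegrees at most $14$, and assign each of its edges to a bag containing it. For $v\in V_i\cap V_{i+1}$, let $\sigma_i(v)$ be the contribution to $d^-(v)-2d^+(v)$ from the edges assigned to $V_1,\ldots,V_i$. These states pass all the tests. We report that $r$ is reachable exactly when the search succeeds for some $X$.
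\end{proof}

\subsection{\PN\ is coNP-complete}

\begin{thm}\label{thm:three}
\PN\ and \RPN\ are coNP-complete for graphs of diameter at most three, and also for chordal graphs of diameter at most three.
\end{thm}
\begin{proof}
Hardness is Theorem \ref{thm:chordal}. Let $C$ be the constant of Lemma \ref{lem:structure}. A certificate for $\pi(G,r)>k$ is a $C$-tame distribution of size at least $k$, with its guard system, under which $r$ is not reachable. It is checked in polynomial time by testing tameness and applying Lemma \ref{lem:decide}. If $\pi(G,r)>k$, then Lemma \ref{lem:structure} shows that any largest distribution not reaching $r$ yields a certificate. A certificate for $\pi(G)>k$ also names $r$.
\end{proof}

\section{Conclusions}

On graphs of diameter at most $d$, \PN\ is in P for $d\leq2$, coNP-complete for $d=3$, and $\ptc$-complete for $d\geq4$. The bound four in Theorem \ref{thm:four} cannot be lowered unless $\ptc=\mathrm{coNP}$, in which case the polynomial hierarchy collapses to its first level.

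Theorem \ref{thm:chordal} shows that the conjecture of \cite{AGH1} on chordal graphs of bounded diameter is false unless $\mathrm{P}=\mathrm{NP}$. Our chordal graphs contain induced pyramids (that is, $3$-suns), for example on $b_1,b_2,y,k_1,k_2,r$. So the later conjecture of Alc\'on and Hurlbert \cite{AH} on pyramid-free chordal graphs is not affected.

The verifier for diameter three runs in polynomial time with a very large exponent, which we have not tried to reduce. It would be useful to have a direct description of the largest failing distributions, comparable to the one available in diameter two. Our reductions also use a vertex of large degree or a large clique, so they leave open the corresponding classification by maximum degree.

\end{document}
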